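\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\hat{d}}
\newcommand{\nuhat}{\hat{\nu}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\binfty}{{\boldsymbol{\infty}}}

\begin{document}

\title{A short proof that sphericalization and flattening preserve
doubling measures and Besov energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn, Korte, Rogovin and Takala have shown how to sphericalize
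or flatten a complete metric space, uniformly perfect at a base point,
so that a doubling measure remains doubling and the Besov energy changes by
at most a bounded factor. We give a short self-contained proof of their theorem,
with the same assumptions and the same dependence of the constants.
The main observation is that a deformed ball which does not exhaust the space
can be recentred at a point where its measure is given by a simple rescaling.
One volume estimate then yields both conclusions.
}

\medskip

\noindent{\small \emph{Key words and phrases}:
Besov energy, doubling measure, flattening, metric space,
sphericalization, uniform perfectness.}

\medskip

\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 30L10. Secondary: 31E05, 46E36.}

\section{Introduction}

M\"obius transformations allow one to move a Euclidean problem from an
unbounded set to a bounded one and back. In a metric space this role is played by
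two changes of metric: \emph{sphericalization}, which makes an unbounded
space bounded, and \emph{flattening}, which sends one point of a bounded
space to infinity. For use in analysis the measure must be changed as well,
in such a way that the relevant energy survives. For nonlocal problems on
a metric measure space $(Z,d,\nu)$, this is the Besov energy
\begin{equation} \label{eq-energy}
 [u]_{\theta,p,Z,d,\nu}^p
 =\int_Z\int_Z \frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}\,\nu(B(x,d(x,y)))}
 \,d\nu(y)\,d\nu(x).
\end{equation}

Bj\"orn--Bj\"orn--Korte--Rogovin--Takala~\cite{BBKRT} introduced the
following deformation for this purpose. Fix $b\in Z$ and $\s>0$, and take
$m_0=1$ to sphericalize or $m_0=0$ to flatten. Put
\begin{equation} \label{eq-rho}
 m(x)=d(x,b)+m_0
 \quad\text{and}\quad
 \rho(x)=\frac{1}{m(x)\,\nu(B(b,m(x)))^{1/\s}}.
\end{equation}
The density $\rho$ is finite on $Z'=\{x\in Z: m(x)>0\}$, which is
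either $Z$ or $Z\setminus\{b\}$. For $x,y\in Z'$, let
\begin{equation} \label{eq-dhat}
 \dhat(x,y)=\inf\sum_{j=0}^{n-1}(\rho(x_j)+\rho(x_{j+1}))\,d(x_j,x_{j+1}),
\end{equation}
where $x=x_0,\dots,x_n=y$ ranges over the finite chains in $Z'$.
Finally, let $\Zhat$ be the completion of $(Z',\dhat)$, with the measure
\begin{equation} \label{eq-nuhat}
 \nuhat(E)=\int_{E\cap Z'}\rho^\s\,d\nu.
\end{equation}

The aim of this note is a simpler proof of their main result,
\cite[Theorem~1.1]{BBKRT}. The terminology is recalled in
Section~\ref{sect-prelim}.

\begin{thm} \label{thm-main}
Let $\nu$ be a doubling measure, with constant $C_\nu$, on a complete metric
space $(Z,d)$. Suppose that $Z$ is uniformly perfect at $b$ for radii
$r\ge m_0$, with constant~$\ka$.
\begin{enumerate}
\item \label{it-a}
For every $\s>0$, the measure $\nuhat$ is doubling on $(\Zhat,\dhat)$.
\item \label{it-b}
If $\s=p\theta$, where $1\le p<\infty$ and $\theta>0$, then all measurable
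functions $u$ on $Z$ satisfy
\[
 C^{-1}[u]_{\theta,p,Z,d,\nu}^p\le [u]_{\theta,p,\Zhat,\dhat,\nuhat}^p
 \le C[u]_{\theta,p,Z,d,\nu}^p.
\]
\end{enumerate}
Both $C$ and the doubling constant of $\nuhat$ depend only on
$C_\nu$, $\ka$ and $\s$.
\end{thm}

For either value of $m_0$, the space $Z$ may be bounded or unbounded.
In particular, the inversions of \cite[Remark~4.1]{BBKRT} are included.

Sphericalization and flattening of metric spaces go back to
Bonk--Kleiner~\cite{BK}, Balogh--Buckley~\cite{BaBu} and
Buckley--Herron--Xie~\cite{BHX}, and their effect on doubling measures
was studied by Li--Shanmugalingam~\cite{LS}.
After \cite{BBKRT}, Bj\"orn--Bj\"orn--Li~\cite{BBL} determined which power
weights give doubling measures for the Bonk--Kleiner metric.
Korte--Rogovin--Shanmugalingam--Takala~\cite{KRST1},~\cite{KRST2}
sphericalized uniform domains by means of path integrals, and proved that
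doubling is preserved, as is the Besov energy on the boundary.
These later results concern other metrics or need an ambient domain,
and the proof in \cite{BBKRT} is the only earlier proof of
Theorem~\ref{thm-main} that we know of.

To compare the two proofs, let
\[
 h(x)=m(x)\rho(x)=\nu(B(b,m(x)))^{-1/\s}.
\]
In \cite{BBKRT}, the measure of a $\dhat$-ball $\Bhat(x,r)$ is computed
separately for $r$ much smaller than, comparable to, and much larger
than $h(x)$, see Lemma~4.3 and Propositions~5.6 and~5.8 there.
The third range is the laborious one. It splits into two further cases, and
it requires a generalized inverse of $t\mapsto\nu(B(b,t))$, a doubling property
of that inverse, and two-sided bounds for the measure of complements of balls.

We show that the third range can be avoided altogether. If a ball of radius $r$
does not contain all of $Z'$, then by following a chain out of it one finds
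a point $z$, well inside the ball, with $r\lesssim h(z)$.
For such radii there is a single formula,
\[
 \nuhat(\Bhat(z,r))\simeq\rho(z)^\s\,\nu(B(z,r/\rho(z))),
\]
and so $\nuhat$ inherits the doubling property directly from $\nu$.
The same formula gives \ref{it-b}, since any two points satisfy
$\dhat(x,y)\lesssim\max\{h(x),h(y)\}$.
None of the estimates distinguishes between sphericalization and flattening,
and nothing needs to be known about the point at infinity.

Several ingredients are adapted from \cite{BBKRT}, although no result from
that paper is assumed. Our Lemma~\ref{lem-chain} merges the chains and the
standard reverse-doubling argument in \cite[Lemmas~3.5 and~2.2]{BBKRT}.
Proposition~\ref{prop-dist} collects the distance estimates
\cite[Lemma~4.2 and Corollary~5.4]{BBKRT} in one formula, whose lower bound
we obtain from a truncated distance function instead of integrals of $\rho$.
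Proposition~\ref{prop-vol} unites the first two ranges above, by similar
arguments, and the reduction of \ref{it-b} to a pointwise comparison of
kernels is as in \cite[Theorem~6.1]{BBKRT}.
The recentring is a discrete analogue of the corkscrew argument for uniform
domains, used for uniformized measures by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Section~4]{BBS}.

Section~\ref{sect-prelim} contains the definitions and some direct
consequences of doubling. The metric $\dhat$ is estimated in
Section~\ref{sect-metric}. Parts~\ref{it-a} and~\ref{it-b} of
Theorem~\ref{thm-main} are proved in Sections~\ref{sect-doubling}
and~\ref{sect-Besov}, respectively.

\section{Preliminaries}
\label{sect-prelim}

\emph{From now on, $(Z,d,\nu)$ satisfies the hypotheses of
Theorem~\ref{thm-main} and, as in \cite{BBKRT}, has more than one point.}

\medskip

Balls are open, and we write $|x|=d(x,b)$ and $B_r=B(b,r)$.
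Balls in $(\Zhat,\dhat)$ are written $\Bhat(x,r)$.
\emph{Uniform perfectness at $b$ for radii $r\ge m_0$}, with constant $\ka>1$,
means that
\[
 B_{\ka r}\setminus B_r\ne\varnothing
 \quad\text{if } r\ge m_0,\ r>0 \text{ and } B_r\ne Z.
\]
That $\nu$ is \emph{doubling} means that it is a complete Borel regular
measure with
\[
 0<\nu(B(x,2r))\le C_\nu\,\nu(B(x,r))<\infty
 \quad\text{for } x\in Z \text{ and } r>0.
\]
In \eqref{eq-energy}, $u$ is understood to be finite a.e., and the integrand
is zero on the diagonal. The values given to $u$ on the null set
$\Zhat\setminus Z'$ are irrelevant.

The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on
$C_\nu$, $\ka$ and $\s$, unless we say otherwise.
By iterating the doubling inequality, two balls have comparable
$\nu$-measures if their radii are $\simeq r$ and their centres are at
distance $\lesssim r$. We use this freely.

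The function $m$ is $1$-Lipschitz, $d(x,y)\le m(x)+m(y)$, and both $\rho$ and
$h=m\rho$ are nonincreasing functions of $m$.
For $x,y\in Z'$, doubling gives
\begin{equation} \label{eq-mono}
 m(y)\lesssim m(x)
 \quad\Longrightarrow\quad
 \rho(x)\lesssim\rho(y) \text{ and } h(x)\lesssim h(y),
\end{equation}
and, since $|x|\le m(x)$,
\begin{equation} \label{eq-unit}
 \rho(x)^\s m(x)^\s\,\nu(B(x,m(x)))
 =\frac{\nu(B(x,m(x)))}{\nu(B_{m(x)})}\simeq1.
\end{equation}
Summing over the sets $\{2^jt\le m<2^{j+1}t\}\subset B_{2^{j+1}t}$,
we also get for $t>0$ that
\begin{equation} \label{eq-tail}
 \int_{\{m\ge t\}}\rho^\s\,d\nu
 \le\sum_{j=0}^\infty\frac{\nu(B_{2^{j+1}t})}{(2^jt)^\s\,\nu(B_{2^jt})}
 \lesssim t^{-\s}.
\end{equation}

\section{Estimates for the deformed metric}
\label{sect-metric}

The deformed distance is described by the following formula.

\begin{prop} \label{prop-dist}
If $x,y\in Z'$ and $m(x)\le m(y)$, then
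\begin{equation} \label{eq-dist}
 \dhat(x,y)\simeq\rho(x)\min\{d(x,y),m(x)\}.
\end{equation}
The lower bound for $\dhat(x,y)$ holds for all $x,y\in Z'$.
\end{prop}

The upper bound comes from a chain along which $m$ grows by bounded factors
while $h$ decays geometrically. The same chain will be used for
the recentring.

\begin{lem} \label{lem-chain}
There are $K>1$, $0<q<1$ and $\alpha>0$, depending only on $C_\nu$, $\ka$
and $\s$, such that any $x,y\in Z'$ with $m(x)\le m(y)$ are joined by a chain
$x=x_0,\dots,x_n=y$, $n\ge1$, satisfying
\begin{equation} \label{eq-chain}
 m(x_j)\le m(x_{j+1})\le Km(x_j)
 \quad\text{and}\quad
 h(x_j)\le q^jh(x)
 \quad\text{for } 0\le j<n.
\end{equation}
Moreover,
\begin{equation} \label{eq-decay}
 \frac{h(y)}{h(x)}\lesssim\biggl(\frac{m(x)}{m(y)}\biggr)^{\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Let $K=3\ka^2+1$, and suppose that $x_j$ has been chosen with
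$t:=m(x_j)\le m(y)$. If $m(y)\le Kt$, put $x_{j+1}=y$ and stop.
Otherwise $|y|>3\ka^2t$, because $t\ge m_0$.
Uniform perfectness then provides points $w$ and $x_{j+1}$ with
\[
 2t\le|w|<2\ka t
 \quad\text{and}\quad
 3\ka t\le|x_{j+1}|<3\ka^2t.
\]
In particular, $3\ka t\le m(x_{j+1})<Kt<m(y)$.
The balls $B_t$ and $B(w,t)$ are disjoint subsets of $B_{3\ka t}$ with
comparable measures. Hence $\nu(B_{m(x_{j+1})})\ge(1+c)\nu(B_t)$ for some
$c=c(C_\nu,\ka)>0$, that is, $h(x_{j+1})\le qh(x_j)$ with $q=(1+c)^{-1/\s}$.
As $m$ at least triples in each such step, the construction stops, and
\eqref{eq-chain} holds.

Finally, $m(y)\le K^nm(x)$ and $h(y)\le h(x_{n-1})\le q^{n-1}h(x)$.
This gives \eqref{eq-decay}, with $\alpha$ defined by $K^{-\alpha}=q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dist}]
For the lower bound, consider the $1$-Lipschitz function
$f(z)=\min\{d(x,z),m(x)\}$. For all $z,w\in Z'$,
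\[
 \rho(x)|f(z)-f(w)|\lesssim(\rho(z)+\rho(w))\,d(z,w).
\]
Indeed, the left-hand side vanishes unless $z$ or $w$ lies in $B(x,m(x))$,
where $m\le2m(x)$ and thus $\rho\gtrsim\rho(x)$ by \eqref{eq-mono}.
Summing along an arbitrary chain from $x$ to $y$ gives
$\rho(x)f(y)\lesssim\dhat(x,y)$.

Now let $m(x)\le m(y)$. The one-step chain gives
$\dhat(x,y)\le2\rho(x)d(x,y)$. The chain in Lemma~\ref{lem-chain}
has $d(x_j,x_{j+1})\le(1+K)m(x_j)$, and so it gives
\[
 \dhat(x,y)\le2(1+K)\sum_{j=0}^{n-1}h(x_j)\lesssim h(x)=\rho(x)m(x).
 \qedhere
\]
\end{proof}

We note two consequences. By \eqref{eq-dist} and symmetry,
\begin{equation} \label{eq-max}
 \dhat(x,y)\lesssim\max\{h(x),h(y)\}
 \quad\text{for all } x,y\in Z'.
\end{equation}
Next, if $x\in Z'$ and $d(x,y)<\frac12m(x)$, then $y\in Z'$ and
$m(y)\simeq m(x)$. Thus \eqref{eq-mono} and the one-step chain show that
\begin{equation} \label{eq-local}
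 \rho(y)\simeq\rho(x)
 \quad\text{and}\quad
 \dhat(x,y)\lesssim\rho(x)d(x,y)
 \quad\text{for } y\in B\bigl(x,\tfrac12m(x)\bigr).
\end{equation}

\begin{remark}
These estimates justify the definitions in the introduction.
By \eqref{eq-local} and the lower bound in \eqref{eq-dist}, $\dhat$ is a metric
on $Z'$ inducing the same topology as $d$. Closed bounded subsets of a complete
space with a doubling measure are compact, see
\cite[Proposition~3.1]{BBbook}. Hence $Z'$ is a countable union of compact sets.
It is therefore a Borel subset of $\Zhat$, and \eqref{eq-nuhat} defines a
complete Borel regular measure.

Although this is not used below, $\Zhat$ is also easy to identify.
On a $\dhat$-Cauchy sequence, $m$ is bounded away from $0$, by \eqref{eq-dist}
and \eqref{eq-decay}. By compactness, the sequence thus converges in $Z'$
unless $m\to\infty$ along it. By \eqref{eq-decay} and \eqref{eq-max}, all
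sequences with $m\to\infty$ have a common limit $\binfty\in\Zhat$.
So $\Zhat=Z'$ if $Z$ is bounded, and $\Zhat=Z'\cup\{\binfty\}$ otherwise.
\end{remark}

\section{The doubling property}
\label{sect-doubling}

The following is the only estimate for the measure of deformed balls that we need.

\begin{prop} \label{prop-vol}
Let $L\ge1$, $x\in Z'$ and $0<r\le Lh(x)$. Then
\[
 \nuhat(\Bhat(x,r))\simeq\rho(x)^\s\,\nu(B(x,r/\rho(x))),
\]
with comparison constants depending only on $C_\nu$, $\ka$, $\s$ and $L$.
\end{prop}

\begin{proof}
In this proof, constants may also depend on $L$.
Let $E=\Bhat(x,r)\cap Z'$ and $t=r/\rho(x)\le Lm(x)$.
By \eqref{eq-local}, there is a constant $0<\eps\le1/(2L)$ such that
$B(x,\eps t)\subset E$ and $\rho\simeq\rho(x)$ on $B(x,\eps t)$.
Since $\nu$ is doubling, this proves the lower bound.

For the upper bound, we first claim that
\begin{equation} \label{eq-claim}
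 m(y)\gtrsim m(x)\quad\text{for } y\in E.
\end{equation}
We may assume that $m(y)\le\frac12m(x)$. Then $d(x,y)\ge m(y)$, so
$h(y)\lesssim\dhat(x,y)<Lh(x)$ by Proposition~\ref{prop-dist}.
Now \eqref{eq-decay}, with $x$ and $y$ interchanged, gives \eqref{eq-claim}.

Proposition~\ref{prop-dist} also provides a constant $A$ such that
$\min\{d(x,y),m(x)\}<At$ for all $y\in E$.
If $At\le m(x)$, then $E\subset B(x,At)$, while $\rho\lesssim\rho(x)$ on $E$ by
\eqref{eq-claim} and \eqref{eq-mono}. Hence
$\nuhat(E)\lesssim\rho(x)^\s\nu(B(x,At))$.
If $At>m(x)$, then the same bound follows from \eqref{eq-claim},
\eqref{eq-tail} and \eqref{eq-unit}:
\[
 \nuhat(E)\lesssim m(x)^{-\s}
 \simeq\rho(x)^\s\,\nu(B(x,m(x)))
 \le\rho(x)^\s\,\nu(B(x,At)).
\]
As $\nu(B(x,At))\simeq\nu(B(x,t))$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{it-a}]
Let $\xi\in\Zhat$ and $r>0$. If $Z'\subset\Bhat(\xi,r)$, then
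$\Bhat(\xi,r)$ and $\Bhat(\xi,2r)$ have the same measure.
Otherwise, choose $y\in Z'\setminus\Bhat(\xi,r)$ and, by density,
$x\in Z'\cap\Bhat(\xi,r/4)$.
Join $x$ to $y$ by the chain from Lemma~\ref{lem-chain}, read backwards if
$m(y)<m(x)$. It contains consecutive points $v\in\Bhat(\xi,r/2)$ and
$w\notin\Bhat(\xi,r/2)$, and $h(v)\simeq h(w)$ by \eqref{eq-chain} and
\eqref{eq-mono}. Hence, by \eqref{eq-max},
\[
 \tfrac14r\le\dhat(x,w)\lesssim\max\{h(x),h(w)\}\simeq\max\{h(x),h(v)\}.
\]
Thus one of the points $z\in\{x,v\}$ satisfies both $\dhat(\xi,z)<r/2$ and
$r\lesssim h(z)$. Proposition~\ref{prop-vol} therefore applies at $z$ to the
radii $3r$ and $r/2$, with $L$ depending only on $C_\nu$, $\ka$ and $\s$.
Since $\nu$ is doubling, it yields
\[
 \nuhat(\Bhat(\xi,2r))\le\nuhat(\Bhat(z,3r))
 \simeq\nuhat(\Bhat(z,r/2))\le\nuhat(\Bhat(\xi,r)).
\]

This proves the doubling inequality for all balls. By
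Proposition~\ref{prop-vol}, some ball has positive and finite measure, and
iterating the inequality shows that every ball does.
\end{proof}

\section{Comparison of the Besov energies}
\label{sect-Besov}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{it-b}]
Both energies can be computed over $Z'\times Z'$. Indeed,
$\nuhat(\Zhat\setminus Z')=0$ by definition. If $Z'\ne Z$, then $m_0=0$ and
uniform perfectness allows us to let $x\to b$ within $Z'$.
Then \eqref{eq-decay}, with $y$ fixed, gives $\nu(\{b\})\le h(x)^{-\s}\to0$.

Fix distinct $x,y\in Z'$, and write $s=d(x,y)$ and $r=\dhat(x,y)$.
As $\s=p\theta$ and $d\nuhat=\rho^\s\,d\nu$, it is enough to prove that
\begin{equation} \label{eq-kernel}
 r^\s\,\nuhat(\Bhat(x,r))\simeq\rho(x)^\s\rho(y)^\s s^\s\,\nu(B(x,s)).
\end{equation}
Both measures are doubling, so interchanging $x$ and $y$ changes each side
by at most a bounded factor. We may thus assume that $m(x)\le m(y)$.
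Let $t=\min\{s,m(x)\}$. Then $r\simeq\rho(x)t\le h(x)$ by
Proposition~\ref{prop-dist}, and Proposition~\ref{prop-vol} gives
\begin{equation} \label{eq-left}
 r^\s\,\nuhat(\Bhat(x,r))\simeq\rho(x)^{2\s}t^\s\,\nu(B(x,t)).
\end{equation}

If $s\le m(x)$, then $t=s$ and $m(y)\le2m(x)$. Hence $\rho(y)\simeq\rho(x)$,
and \eqref{eq-kernel} follows from \eqref{eq-left}.

If $s>m(x)$, then $t=m(x)$, and the left-hand side of \eqref{eq-kernel} is
comparable to $\rho(x)^\s$, by \eqref{eq-left} and \eqref{eq-unit}.
Moreover, $s\le2m(y)$ and $m(y)\le m(x)+s<2s$. So \eqref{eq-unit}, applied at $y$,
shows that
\[
 \rho(y)^\s s^\s\,\nu(B(x,s))
 \simeq\rho(y)^\s m(y)^\s\,\nu(B(y,m(y)))\simeq1.
\]
The right-hand side of \eqref{eq-kernel} is therefore also comparable to
$\rho(x)^\s$.
\end{proof}

\end{document}
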